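\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{IA}{Theorem \ref{main theorem}}
\newtheorem*{IB}{Theorem \ref{height theorem}}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\overline{K}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vT}{\mathbf{T}}

\title{Generalized Mahler measures without Roth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a rational map of degree at least two over a number
field or a function field of characteristic zero, and let $F$ be a
nonzero polynomial with algebraic coefficients. Szpiro and Tucker proved
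that the averages of $\log|F|_v$ over the periodic points of $\varphi$,
or over the iterated preimages of a nonexceptional point, converge to the
generalized Mahler measure of $F$. We give a short, elementary proof.
Roth's theorem is replaced by the product formula applied to one
determinant, and the computations at preperiodic points are replaced by
the lowest terms of three power series.
\end{abstract}

\maketitle

If $\beta$ is an algebraic number with primitive minimal polynomial
$F\in\bZ[t]$, Mahler's formula \cite{Mahler} expresses its Weil height as
an integral:
\[
(\deg F)\,h(\beta)=\int_0^1\log|F(e^{2\pi i\theta})|\,d\theta .
\]
Both sides belong to the dynamics of $t\mapsto t^2$. For a general
rational map $\varphi$ of degree $d>1$, the Weil height gives way to the
canonical height $h_\varphi$ of Call and Silverman \cite{CS}. Arc length
gives way to the invariant measure of Brolin, Lyubich, and
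Freire--Lopes--Ma\~n\'e \cite{Brolin,Lyubich,FLM}, and to its analogues
$\mu_{\varphi,v}$ at the finite places \cite{BR,CL,FRL}. Pi\~neiro,
Szpiro, and Tucker \cite{PST} extended Mahler's formula to this setting.

The periodic points of $\varphi$ are equidistributed for
$\mu_{\varphi,v}$. This does not suffice to integrate $\log|F|_v$,
because one periodic point lying extremely close to a root of $F$ can
spoil the average. That really happens for some transcendental roots
\cite[Section 5]{ST}. For algebraic roots it is ruled out by linear forms
in logarithms when $\varphi$ comes from a one-dimensional algebraic group
(see \cite{EW}). Szpiro and Tucker \cite{ST} ruled it out for every
$\varphi$, using Roth's theorem \cite{Roth}.

Theirs is the only earlier proof of the full statement that we know. Its
diophantine part is close to Silverman's work on integer points in orbits
\cite{Silverman}, which also rests on Roth's theorem, as does the
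quantitative version of that work by Hsia and Silverman \cite{HS}.
Okuyama's estimates for preimages \cite{Ok1} take the inequality of
Silverman and Szpiro--Tucker as their arithmetic input. His approximation
of Lyapunov exponents \cite{Ok2} treats the particular integrand given by
the derivative of $\varphi$. Here we prove the full statement without
quoting any theorem of diophantine approximation.

\subsection{Statements of the main theorems}
Let $K$ be a number field or a function field of characteristic zero, and
let $\varphi\in K(t)$ have degree $d>1$. Let $Z_k$, for $k\ge1$, be one
of the following two sequences of multisets:
\begin{itemize}
\item[(P)] the solutions $w\in\bK$ of $\varphi^k(w)=w$;
\item[(B)] the solutions $w\in\bK$ of $\varphi^k(w)=\alpha$, where
$\alpha\in\bP^1(\bK)$ is a fixed nonexceptional point.
\end{itemize}
Solutions are counted with multiplicity. For a place $v$ of $K$ and a
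nonzero $F\in\bK[t]$, put
\[
S_{k,v}(F)=\frac1{d^k}\sum_{\substack{w\in Z_k\\F(w)\ne0}}\log|F(w)|_v .
\]
The two theorems below are due to Szpiro and Tucker.

\begin{IA}
In both cases, for every place $v$ and every nonzero $F\in\bK[t]$,
\[
\lim_{k\to\infty}S_{k,v}(F)=\int\log|F|_v\,d\mu_{\varphi,v}.
\]
\end{IA}

\begin{IB}
In both cases, if $F\in K[t]$ is irreducible and $\beta$ is a root of
$F$, then
\[
\sum_v\lim_{k\to\infty}S_{k,v}(F)
=(\deg K)(\deg F)\bigl(h_\varphi(\beta)-h_\varphi(\infty)\bigr).
\]
\end{IB}

\subsection{Outline of the paper}
Sections \ref{notation} and \ref{local} fix notation and recall standard
facts about $\mu_{\varphi,v}$. Section \ref{dio} proves the one
diophantine inequality we need. Section \ref{main} proves the theorems,
and Section \ref{applications} contains two remarks.

As in \cite{ST}, we take $F=t-\beta$ and read the sum over $Z_k$ off the
polynomial that defines $Z_k$. We also keep the device, due to Siegel
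\cite{Siegel29} and brought into dynamics by Silverman \cite{Silverman},
of pulling a good approximation back by a map of large degree. The proof
is simpler in three ways.

First, the pullback argument does not need Roth's exponent. For a number
of degree $n$, any exponent $o(n)$ will do. We obtain $6\sqrt n$ from one
Wronskian and one determinant, by an argument that is the same for number
fields and function fields. It uses no Siegel lemma, no Roth lemma, and
no induction on the number of variables.

Second, one coordinate-free statement, Proposition \ref{key}, covers
cases (P) and (B), and covers the point at infinity along with the finite
points. We may then move the target to $0$, where the error term is
exactly one local height. No attracting basins have to be considered.

Third, when the orbit of $\beta$ hits the target, we divide by the
denominator of $\varphi^k$. What is left is the lowest term of a
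composite of power series. The few lines of Lemma \ref{lowest} thus
replace the coefficient recursions of \cite[Section 4.2]{ST}.

The inequality of Section \ref{dio} is not new. It is a weak form of
Siegel's theorem \cite{Siegel21}, and the shape of the polynomials and
the use of the Wronskian go back to Thue \cite{Thue} and Siegel. The idea
of using a determinant in place of an auxiliary polynomial is Laurent's
\cite{Laurent}. For determinants in Thue's method see \cite{BHP} and the
work of Corvaja \cite{Co1,Co2}, who proves Roth's theorem over fields
with a product formula. Our proof is short because we can afford to be
wasteful with constants. The power series in Lemma \ref{lowest} are
classical as well; compare \cite{MS}.

\section{Notation and terminology}\label{notation}

We use the following conventions.
\begin{itemize}
\item A function field is a function field in one variable. We put
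$\deg K=[K:\bQ]$ for a number field and $\deg K=1$ for a function field.
\item The absolute values $|\cdot|_v$ are normalized as in \cite{ST}, so
that $\prod_v|x|_v=1$ for $x\in K^\times$. At an archimedean place, a sum
of $m$ terms is at most $m^2$ times its largest term in absolute value.
\item $\bC_v$ is the completion of an algebraic closure of $K_v$, and we
fix an embedding $\bK\subset\bC_v$.
\item $h_K(x)=\sum_v\log^+|x|_v$ for $x\in K$, and $h_K(\infty)=0$. The
Weil height $h$ on $\bP^1(\bK)$ is normalized to equal $h_K/\deg K$ on
$K$, and $h_\varphi(x)=\lim_k d^{-k}h(\varphi^k(x))$.
\item For vectors, $\|\vx\|_v=\max(|x_0|_v,|x_1|_v)$ and
$\vx\wedge\vy=x_0y_1-x_1y_0$. The vectors $(t,1)$ and $(1,0)$ represent
the points $t$ and $\infty$.
\item $\Phi=(P,Q)$ is a lift of $\varphi$ by coprime forms of degree $d$
over $K$, and $\Phi^k=(P_k,Q_k)$ is its $k$-th iterate.
\end{itemize}
The product formula gives
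\begin{equation}\label{liouville}
\bigl|\log|x|_v\bigr|\le h_K(x)\qquad(x\in K^\times).
\end{equation}
With $v$ fixed and $\gamma\in\bK$, we write
\[
\lambda_\gamma(x)=\log^+\frac1{|x-\gamma|_v},\qquad
\lambda_\gamma(\infty)=0,\qquad \lambda_\infty(x)=\log^+|x|_v .
\]
A point is \emph{exceptional} if $\varphi^2$ fixes it and is totally
ramified there.

\section{Brolin-Lyubich integrals and local heights}\label{local}

Since $P$ and $Q$ have nonzero resultant, there are constants $c_v\ge0$,
almost all zero, with
$\bigl|\log\|\Phi(\vx)\|_v-d\log\|\vx\|_v\bigr|\le c_v$ for all nonzero
$\vx\in\bC_v^2$. By telescoping, the limit
\[
G_v(\vx)=\lim_{k\to\infty}d^{-k}\log\|\Phi^k(\vx)\|_v
\]
exists, and
\begin{equation}\label{telescope}
\bigl|d^{-k}\log\|\Phi^k(\vx)\|_v-\log\|\vx\|_v\bigr|\le c_v
\qquad\text{for all }k.
\end{equation}
Summing over $v$ shows that $h_K(\varphi^k(\beta))=O(d^k)$ for
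$\beta\in K$.

The probability measure $\mu_{\varphi,v}$ lives on the Riemann sphere if
$v$ is archimedean, and on the Berkovich line otherwise. It has no mass
at any point of $\bP^1(\bC_v)$ and is characterized by
$\Delta G_v(t,1)=\mu_{\varphi,v}-\delta_\infty$, where the Laplacian is
normalized by $\Delta\log|t-\beta|_v=\delta_\beta-\delta_\infty$; see
\cite[Chapter 10]{BR}. The following form of Jensen's formula is
standard. Over function fields it is the definition of the integral in
\cite{ST}.

\begin{proposition}\label{jensen}
For $\beta\in\bC_v$ we have
\[
\int\log|t-\beta|_v\,d\mu_{\varphi,v}=G_v(\beta,1)-G_v(1,0).
\]
\end{proposition}

\begin{proof}
Let $U(\vx)=\int\log(|\vx\wedge\vy|_v/\|\vy\|_v)\,d\mu_{\varphi,v}(\vy)$.
The potential $U(t,1)$ also has Laplacian
$\mu_{\varphi,v}-\delta_\infty$, and $U-G_v$ is invariant under scaling.
So $U-G_v$ is harmonic on the whole projective line, hence constant. The
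integral in the statement is $U(\beta,1)-U(1,0)$.
\end{proof}

\section{Preliminaries from diophantine approximation}\label{dio}

Only the statement of the next theorem is used later, so a reader willing
to quote Roth's theorem over $K$ may go directly to Section \ref{main}.

\begin{theorem}\label{siegel}
Let $\gamma\in\bP^1(\bK)$ have degree $n$ over $K$. Then
\[
\lambda_\gamma(x)\le6\sqrt n\,h_K(x)+O(1)\qquad(x\in K,\ x\ne\gamma),
\]
where the $O(1)$ depends only on $K$, $v$, and $\gamma$.
\end{theorem}

This is trivial for $\gamma=\infty$, so let $\gamma\in\bK$. Put
$s=\lceil\sqrt n\,\rceil\le n$. For an integer $r>n$, put
\[
R=2sr,\qquad J=sr+(n+1)s,\qquad D=(2n+1)r,\qquad N=sD=nR+sr .
\]
Note that $J\le R$. Let $V$ be the $N$-dimensional space of polynomials
$A\in K[X,Y]$ with $\deg_XA<D$ and $\deg_YA<s$. Write
$\partial^i=\frac1{i!}(\partial/\partial X)^i$. Given
$x,y\in K\setminus\{\gamma\}$, define $K$-linear forms $L_{i,j}$ and
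$M_i$ from $V$ to $K$ by
\begin{align*}
\partial^iA(\gamma,\gamma)&=\sum_{j=0}^{n-1}L_{i,j}(A)\,\gamma^j
&&(0\le i<R),\\
\partial^iA(x,y)&=M_i(A)&&(0\le i<J).
\end{align*}

\begin{lemma}\label{rank}
The forms $L_{i,j}$ and $M_i$ span the dual of $V$.
\end{lemma}

\begin{proof}
Suppose that they all vanish at a nonzero $A=\sum_{b<s}A_b(X)Y^b$. Let
$u\le s$ be the dimension of the $K$-span of the $A_b$, and let
$W\in K[X]$ be the Wronskian of a basis of this span. Then $\deg W<uD$,
and $W\ne0$ because the characteristic is zero. If a nonzero
$\bK$-linear combination of the $A_b$ vanishes to order at least $m$ at
some point, then $W$ vanishes there to order at least $m-s$. To see this,
include that combination in a basis over $\bK$, which changes $W$ only by
a nonzero constant factor.

The combination $A(X,\gamma)$ is nonzero, since
$1,\gamma,\dots,\gamma^{s-1}$ are independent over $K$. It vanishes to
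order at least $R$ at $\gamma$. Hence $W$ vanishes to order at least
$R-s$ at each of the $n$ conjugates of $\gamma$. Since
\[
(s-1)D\le nR-(n+1)r<n(R-s),
\]
this forces $u=s$. The $A_b$ are therefore independent, and the
combination $A(X,y)$ is nonzero. It vanishes to order at least $J$ at
$x$, which is not a conjugate of $\gamma$. We reach the contradiction
\[
N>\deg W\ge n(R-s)+(J-s)=N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{siegel}]
Write $\lambda=\lambda_\gamma$, and suppose that $\lambda(x)$ and
$\lambda(y)$ are positive. Below, $C$ denotes constants that depend only
on $K$, $v$, and $\gamma$, and not on $x$, $y$, or $r$. By Lemma
\ref{rank}, some $N$ of the forms are independent. Take them as the rows
of a matrix whose columns are indexed by the monomials $X^aY^b$, and let
$\Theta\in K^\times$ be its determinant.

\smallskip\noindent\textbf{Step I: the places $v'\ne v$.}
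An entry in a row $L_{i,j}$ is $\binom ai$ times a coordinate of
$\gamma^{a+b-i}$ in the basis $1,\dots,\gamma^{n-1}$. Such a coordinate
is an entry of the $(a+b-i)$-th power of a fixed matrix, that of
multiplication by $\gamma$. An entry in a row $M_i$ is
$\binom aix^{a-i}y^b$, and there are at most $J$ such rows. As $N$ and
$D$ are $O(r)$, we get
\begin{equation}\label{elsewhere}
\log|\Theta|_{v'}\le
J\bigl(D\log^+|x|_{v'}+s\log^+|y|_{v'}\bigr)+C_{v'}r^2 .
\end{equation}
Here $C_{v'}$ depends only on $K$, $v'$, and $\gamma$. It can be taken to
be zero at each nonarchimedean place where the minimal polynomial of
$\gamma$ is integral, hence for almost all $v'$.

\smallskip\noindent\textbf{Step II: the place $v$.}
Put $\eta=\max(|x-\gamma|_v^{R-J},|y-\gamma|_v)\le1$. Let $\Lambda$ be
the $\bC_v$-span of the $L_{i,j}$, so that $\dim\Lambda\le nR$. By
Taylor's formula, $M_i=M_i'+M_i''$, where
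\begin{align*}
M_i'(A)&=\sum_{i\le p<R}\binom pi(x-\gamma)^{p-i}\,
\partial^pA(\gamma,\gamma),\\
M_i''(A)&=\sum_{p\ge R}\binom pi(x-\gamma)^{p-i}\,
\partial^pA(\gamma,\gamma)
+\bigl(\partial^iA(x,y)-\partial^iA(x,\gamma)\bigr).
\end{align*}
The form $M_i'$ lies in $\Lambda$. Since $x$ and $y$ are within distance
$1$ of $\gamma$, the entries of $L_{i,j}$ and $M_i'$ have absolute value
at most $C^r$, and those of $M_i''$ at most $C^r\eta$.

Expand $\Theta$ by multilinearity into at most $2^J$ determinants. Those
with more than $nR$ rows in $\Lambda$ vanish. Each of the others has at
least $N-nR=sr$ rows of the form $M_i''$. Therefore
\begin{equation}\label{here}
\log|\Theta|_v\le sr\log\eta+Cr^2 .
\end{equation}

\smallskip\noindent\textbf{Step III: the product formula.}
Adding \eqref{elsewhere} and \eqref{here} over all places gives
\begin{equation}\label{pair}
sr\min\bigl((R-J)\lambda(x),\lambda(y)\bigr)
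\le J\bigl(Dh_K(x)+sh_K(y)\bigr)+Cr^2 .
\end{equation}
Let $\kappa=6\sqrt n$, and let $\Sigma$ be the set of
$x\in K\setminus\{\gamma\}$ with $\lambda(x)>\kappa h_K(x)$. It suffices
to show that $\lambda$ is bounded on $\Sigma$. Suppose it is not. Fix any
$x\in\Sigma$, let $y\in\Sigma$ vary with $\lambda(y)\to\infty$, and
define $r$ by
\[
sr\lambda(x)\le\lambda(y)<s(r+1)\lambda(x).
\]
Then $r\to\infty$, the minimum in \eqref{pair} is $(R-J)\lambda(x)$, and
\[
h_K(x)\le\lambda(x)/\kappa,\qquad h_K(y)\le s(r+1)\lambda(x)/\kappa .
\]
Divide \eqref{pair} by $(sr)^2$. Both $J/(sr)$ and $(R-J)/(sr)$ tend to
$1$, so in the limit
\[
\lambda(x)\le\Bigl(\frac{2n+1}s+s\Bigr)\frac{\lambda(x)}\kappa+C
\le\frac56\lambda(x)+C ,
\]
because $\sqrt n\le s\le2\sqrt n$. Thus $\lambda(x)\le6C$ for every
$x\in\Sigma$, a contradiction.
\end{proof}

\section{Main results}\label{main}

Let $E_\ell$ be the largest ramification index of $\varphi^\ell$ at a
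point above $0$. We need the following well-known bound (see
\cite{Silverman,ST}).

\begin{lemma}\label{ramification}
If $0$ is not exceptional, then $E_\ell=o(d^\ell)$.
\end{lemma}

\begin{proof}
Consider an orbit $x_0\mapsto x_1\mapsto\dots\mapsto x_\ell=0$. By the
Riemann--Hurwitz formula, $\varphi$ has at most two totally ramified
points. If three consecutive $x_i$ were totally ramified, two of them
would coincide. The orbit would then end in a totally ramified cycle of
length at most two, and $0$ would be exceptional. Since ramification
indices multiply,
$E_\ell\le d^\ell(1-1/d)^{\lfloor\ell/3\rfloor}$.
\end{proof}

\subsection{Using Siegel's inequality}

\begin{proposition}\label{orbit}
Suppose that $0$ is not exceptional, and let $\beta\in K$. Then
$\lambda_0(\varphi^k(\beta))=o(d^k)$ as $k\to\infty$ through the integers
with $\varphi^k(\beta)\ne0$.
\end{proposition}

\begin{proof}
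Fix $\ell$. For each pole $\gamma\in\bP^1(\bK)$ of $1/\varphi^\ell$, let
$e_\gamma$ be its order and $n_\gamma$ its degree over $K$. Conjugate
poles have the same order, so $e_\gamma n_\gamma\le d^\ell$ and hence
$e_\gamma\sqrt{n_\gamma}\le\sqrt{E_\ell d^\ell}$. For $x\in K$ not a
pole, the partial fraction expansion of $1/\varphi^\ell$ and Theorem
\ref{siegel} give
\[
\lambda_0(\varphi^\ell(x))
\le\max_\gamma e_\gamma\lambda_\gamma(x)+O(1)
\le6\sqrt{E_\ell d^\ell}\,h_K(x)+O(1).
\]
After enlarging the $O(1)$, the resulting bound also holds at $x=\infty$
if that is not a pole. Take $x=\varphi^{k-\ell}(\beta)$. Then
$h_K(x)\le c\,d^{k-\ell}$ with $c$ independent of $k$ and $\ell$, so
\[
\limsup_k d^{-k}\lambda_0(\varphi^k(\beta))\le6c\sqrt{E_\ell/d^\ell}.
\]
Let $\ell\to\infty$ and apply Lemma \ref{ramification}.
\end{proof}

\subsection{Preperiodic points}
The next lemma treats the remaining values of $k$. Dots stand for terms
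of higher order.

\begin{lemma}\label{lowest}
Let $\beta\in K$, and assume one of the following:
\begin{itemize}
\item[(P)] $\psi(t)=t$ and $\beta=0$;
\item[(B)] $\psi(t)=0$ and $0$ is not exceptional.
\end{itemize}
For each $k\ge1$ with $\varphi^k(\beta)=0$, write
\[
\varphi^k(t)-\psi(t)=\xi_k(t-\beta)^{m_k}+\cdots,\qquad \xi_k\ne0 .
\]
Then $m_k$ and $\log|\xi_k|_v$ are $o(d^k)$ as $k\to\infty$ through these
integers.
\end{lemma}

\begin{proof}
We may assume that there are infinitely many such $k$. Then $0$ is
periodic, say of period $\ell$, and these $k$ have the form $j+m\ell$,
where $j\ge0$ is least with $\varphi^j(\beta)=0$. Put $f=\varphi^\ell$.

In case (P) we have $j=0$. Let $\tau=f'(0)$. If $\tau^m\ne1$, then
\[
f^m(t)-t=(\tau^m-1)t+\cdots .
\]
If $\tau^m=1$, write $m=q\rho$ with $\rho$ the order of $\tau$. As
$f^\rho$ is not the identity, $f^\rho(t)=t+ct^p+\cdots$ with $c\ne0$ and
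$p\ge2$. By induction on $q$,
\[
f^m(t)-t=qc\,t^p+\cdots ,
\]
and $qc\ne0$ in characteristic zero. So $m_k$ is bounded and
$h_K(\xi_k)=O(m)$, and \eqref{liouville} completes this case.

In case (B), write $f(t)=ct^e+\cdots$ and
$\varphi^j(t)=c'(t-\beta)^p+\cdots$ with $cc'\ne0$. Composing, we get
\[
\varphi^k(t)=c^{1+e+\dots+e^{m-1}}(c')^{e^m}(t-\beta)^{pe^m}+\cdots .
\]
So $m_k$ and $\log|\xi_k|_v$ are $O(me^m)$. Finally $e<d^\ell$, since
$e^m\le E_{m\ell}=o(d^{m\ell})$.
\end{proof}

\subsection{Proofs of the main theorems}
Let $\vT=(T_0,T_1)$, and in case (B) let $\va\in\bK^2$ represent
$\alpha$. Define nonzero binary forms by
\[
H_k=\Phi^k(\vT)\wedge\vT\quad\text{in case (P)},\qquad
H_k=\Phi^k(\vT)\wedge\va\quad\text{in case (B)}.
\]
They have degrees $d^k+1$ and $d^k$ respectively, and $Z_k$ is by
definition the multiset of roots of $H_k(t,1)$. For a nonzero
$\vx\in\bK^2$, factor
\[
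H_k(\vT)=(\vT\wedge\vx)^{m_k(\vx)}\widetilde H_k(\vT),\qquad
b_k(\vx):=\widetilde H_k(\vx)\ne0 .
\]

\begin{proposition}\label{key}
For every nonzero $\vx\in\bK^2$,
\[
m_k(\vx)=o(d^k)\qquad\text{and}\qquad
\lim_{k\to\infty}d^{-k}\log|b_k(\vx)|_v=G_v(\vx).
\]
\end{proposition}

\begin{proof}
Passing to a finite extension of $K$ only raises $|\cdot|_v$ to a
positive power, so we may assume that $\vx$ and $\va$ are defined over
$K$. The assertion is unaffected by scaling $\va$. It is also unaffected
by replacing $(\Phi,\vx,\va)$ with $(g\Phi g^{-1},g\vx,g\va)$ for
$g\in\mathrm{SL}_2(K)$, since $g$ preserves $\wedge$ and changes
$\log\|\cdot\|_v$ by a bounded amount. We may therefore assume that
$\vx=(\beta,1)$, with $\beta=0$ in case (P) and $\va=(0,1)$ in case (B).
With $\psi$ as in Lemma \ref{lowest}, we now have $\psi(\beta)=0$ and
\[
H_k(t,1)=P_k(t,1)-\psi(t)Q_k(t,1)=b_k(\vx)(t-\beta)^{m_k(\vx)}+\cdots .
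\]

If $\varphi^k(\beta)\ne0$, then $m_k(\vx)=0$ and $b_k(\vx)=P_k(\vx)$, so
\[
\log|b_k(\vx)|_v=\log\|\Phi^k(\vx)\|_v-\lambda_0(\varphi^k(\beta)).
\]
When $0$ is not exceptional, the last term is $o(d^k)$ by Proposition
\ref{orbit}. When $0$ is exceptional we are in case (P), so $\beta=0$ has
a finite orbit and the last term is bounded.

If $\varphi^k(\beta)=0$, then $|Q_k(\vx)|_v=\|\Phi^k(\vx)\|_v\ne0$. From
$H_k(t,1)=Q_k(t,1)\bigl(\varphi^k(t)-\psi(t)\bigr)$ we get
$m_k(\vx)=m_k$ and
\[
\log|b_k(\vx)|_v=\log\|\Phi^k(\vx)\|_v+\log|\xi_k|_v ,
\]
with $m_k$ and $\xi_k$ as in Lemma \ref{lowest}. That lemma and the
definition of $G_v$ finish the proof.
\end{proof}

\begin{theorem}\label{main theorem}
In cases \textup{(P)} and \textup{(B)}, for every place $v$ and every
nonzero $F\in\bK[t]$, the averages $S_{k,v}(F)$ converge to
$\int\log|F|_v\,d\mu_{\varphi,v}$.
\end{theorem}

\begin{proof}
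Since $\vT\wedge(1,0)=-T_1$, the leading coefficient of $H_k(t,1)$ is
$\pm b_k(1,0)$. Hence, for $\beta\in\bK$,
\[
\prod_{\substack{w\in Z_k\\w\ne\beta}}(\beta-w)
=\pm\frac{b_k(\beta,1)}{b_k(1,0)} .
\]
By Propositions \ref{key} and \ref{jensen},
\[
\lim_{k\to\infty}S_{k,v}(t-\beta)=G_v(\beta,1)-G_v(1,0)
=\int\log|t-\beta|_v\,d\mu_{\varphi,v}.
\]
Now let $F=c\prod_i(t-\beta_i)$. By the first assertion of Proposition
\ref{key}, $Z_k$ has $d^k+o(d^k)$ elements and contains each $\beta_i$
only $o(d^k)$ times. Therefore
\[
S_{k,v}(F)=\log|c|_v+\sum_iS_{k,v}(t-\beta_i)+o(1),
\]
and the theorem follows.
\end{proof}

\begin{theorem}\label{height theorem}
In cases \textup{(P)} and \textup{(B)}, if $F\in K[t]$ is irreducible and
$F(\beta)=0$, then
\[
\sum_v\lim_{k\to\infty}S_{k,v}(F)
=(\deg K)(\deg F)\bigl(h_\varphi(\beta)-h_\varphi(\infty)\bigr).
\]
\end{theorem}

\begin{proof}
Write $F=c\prod_i(t-\beta_i)$, where $c\in K^\times$ and the $\beta_i$
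are the conjugates of $\beta$. By the definition of the Weil height,
\[
(\deg K)(\deg F)\,h(\varphi^k(\beta))
=\sum_v\sum_i\log\|\Phi^k(\beta_i,1)\|_v .
\]
By \eqref{telescope}, the terms vanish outside a finite set of places
that does not depend on $k$. Dividing by $d^k$ and taking the limit gives
\[
(\deg K)(\deg F)\,h_\varphi(\beta)=\sum_v\sum_iG_v(\beta_i,1).
\]
In the same way, $(\deg K)\,h_\varphi(\infty)=\sum_vG_v(1,0)$. The
preceding proof shows that
\[
\lim_{k\to\infty}S_{k,v}(F)
=\log|c|_v+\sum_i\bigl(G_v(\beta_i,1)-G_v(1,0)\bigr).
\]
Sum over $v$ and apply the product formula to $c$.
\end{proof}

\section{Applications and further questions}\label{applications}

\subsection{Lyapunov exponents}
The proof of Theorem \ref{main theorem} allows the factors $t-\beta_i$ to
carry negative exponents. The theorem therefore holds for nonzero
$F\in\bK(t)$, provided that poles as well as zeros are left out of the
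sum. Taking $F=\varphi'$ recovers the formula of \cite{ST} for the
Lyapunov exponent as an average over periodic points. See \cite{Ok2} for
a version with an error term over more general fields.

\subsection{Rates of convergence}
Take $\varphi(t)=t^2$, and let $\beta$ be an algebraic number with
$|\beta|_v=1$ that is not a root of unity. Case (P) of Theorem
\ref{main theorem} then says that
$\log|\beta^{2^k-1}-1|_v=o(2^k)$, whereas \eqref{liouville} gives only
$O(2^k)$. So any proof must improve on Liouville's inequality at some
point. Ours does so by comparing two good approximations, and like the
proof in \cite{ST} it is ineffective. It would be interesting to have an
effective rate of convergence for every $\varphi$ and $F$.

\begin{thebibliography}{99}

\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics
on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math.
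Soc., 2010.

\bibitem{BHP} E.~Bombieri, D.~C.~Hunt, and A.~J.~van der Poorten,
\emph{Determinants in the study of Thue's method and curves with
prescribed singularities}, Experiment. Math. \textbf{4} (1995), 87--96.

\bibitem{Brolin} H.~Brolin, \emph{Invariant sets under iteration of
rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem{CS} G.~S.~Call and J.~H.~Silverman, \emph{Canonical heights on
varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur
les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006),
215--235.

\bibitem{Co1} P.~Corvaja, \emph{Une application nouvelle de la m\'ethode
de Thue}, Ann. Inst. Fourier \textbf{45} (1995), 1177--1203.

\bibitem{Co2} P.~Corvaja, \emph{Autour du th\'eor\`eme de Roth}, Monatsh.
Math. \textbf{124} (1997), 147--175.

\bibitem{EW} G.~Everest and T.~Ward, \emph{Heights of polynomials and
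entropy in algebraic dynamics}, Springer, 1999.

\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution
quantitative des points de petite hauteur sur la droite projective},
Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{FLM} A.~Freire, A.~Lopes, and R.~Ma\~n\'e, \emph{An invariant
measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983),
45--62.

\bibitem{HS} L.-C.~Hsia and J.~H.~Silverman, \emph{A quantitative
estimate for quasiintegral points in orbits}, Pacific J. Math.
\textbf{249} (2011), 321--342.

\bibitem{Laurent} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de
transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Lyubich} M.~Lyubich, \emph{Entropy properties of rational
endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems
\textbf{3} (1983), 351--385.

\bibitem{Mahler} K.~Mahler, \emph{An application of Jensen's formula to
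polynomials}, Mathematika \textbf{7} (1960), 98--100.

\bibitem{MS} P.~Morton and J.~H.~Silverman, \emph{Periodic points,
multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461}
(1995), 81--122.

\bibitem{Ok1} Y.~Okuyama, \emph{Fekete configuration, quantitative
equidistribution and wandering critical orbits in non-archimedean
dynamics}, arXiv:1106.3367.

\bibitem{Ok2} Y.~Okuyama, \emph{Quantitative approximations of the
Lyapunov exponent of a rational function over valued fields},
arXiv:1309.2479.

\bibitem{PST} J.~Pi\~neiro, L.~Szpiro, and T.~J.~Tucker, \emph{Mahler
measure for dynamical systems on $\bP^1$ and intersection theory on a
singular arithmetic surface}, Geometric methods in algebra and number
theory, Progr. Math. 235, Birkh\"auser, 2005, 219--250.

\bibitem{Roth} K.~F.~Roth, \emph{Rational approximations to algebraic
numbers}, Mathematika \textbf{2} (1955), 1--20.

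\bibitem{Siegel21} C.~L.~Siegel, \emph{Approximation algebraischer
Zahlen}, Math. Z. \textbf{10} (1921), 173--213.

\bibitem{Siegel29} C.~L.~Siegel, \emph{\"Uber einige Anwendungen
diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl.
(1929), no.~1.

\bibitem{Silverman} J.~H.~Silverman, \emph{Integer points, Diophantine
approximation, and iteration of rational maps}, Duke Math. J. \textbf{71}
(1993), 793--829.

\bibitem{ST} L.~Szpiro and T.~J.~Tucker, \emph{Equidistribution and
generalized Mahler measures}, arXiv:math/0510404.

\bibitem{Thue} A.~Thue, \emph{\"Uber Ann\"aherungswerte algebraischer
Zahlen}, J. Reine Angew. Math. \textbf{135} (1909), 284--305.

\end{thebibliography}

\end{document}
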